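\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ad}{\mathbb A}
\newcommand{\FF}{\mathbf F}
\newcommand{\EE}{\mathbf E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\tr}{tr}

\title[The Shintani relation by divisibility]{The Shintani relation for unitary and elliptic representations:\\ a proof by divisibility}
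\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\tableofcontents}

\noindent{\bf Abstract.} Let $E/F$ be a cyclic extension of local fields of characteristic zero. Badulescu and Henniart proved that a unitary or elliptic irreducible representation of $GL_n(F)$ and its base change satisfy the Shintani character relation. For unitary representations they compare two trace formulas. We deduce their theorem from the tempered case by a short local argument, the same for $p$-adic fields and for $\CC/\RR$. Twisted characters form a polynomial ring, and the relation for Speh representations follows by induction from a divisibility in that ring. Base change for the residual spectrum is a corollary.

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main theorem of Badulescu and Henniart in [BH], which carries the character identity of Arthur and Clozel ([AC]) beyond tempered representations.

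Here is the setting. The extension $E/F$ is a cyclic extension of $p$-adic fields, or $\CC/\RR$. Its degree is $l$, and $\sigma$ generates its Galois group. An irreducible representation $\pi$ of $GL_n(F)$ has a {\bf base change} $\pi_E$, which is a $\sigma$-stable irreducible representation of $GL_n(E)$ and has a normalized twisted character $\chi_{\pi_E,\sigma}$. One calls $\pi_E$ a {\bf Shintani lift} of $\pi$, and says that $\pi$ {\bf has a Shintani lift}, if
\begin{equation}\label{shintani}
\chi_{\pi_E,\sigma}(g)=\chi_\pi(\cN g)
\end{equation}
whenever the norm $\cN g$ of $g\in GL_n(E)$ is regular semisimple. This holds for tempered $\pi$ by [AC], but not for all $\pi$.

\begin{mainthm}[Badulescu--Henniart]
Every irreducible representation of $GL_n(F)$ which is unitary or elliptic has a Shintani lift.
\end{mainthm}

The global counterpart, for residual automorphic representations, is Theorem \ref{D} below.

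We now describe the proof, which occupies section \ref{proofs}. The main case is that of the Speh representations $u(\delta,k)$. In [BH] such a representation is embedded in a residual automorphic representation. The identity is then extracted from the comparison of trace formulas, after the local normalizations have been matched with the Galois action on residues of Eisenstein series. Fatou and Lemaire ([FL]) take the same route for automorphic induction.

We argue instead by induction on $k$. Pulling back characters by the norm is a ring morphism $b$ from the Grothendieck ring over $F$ onto the ring of twisted characters over $E$, and the latter is a polynomial ring. The representation $\nu^{1/2}u(\delta,k)\times\nu^{-1/2}u(\delta,k)$ has two constituents, and its analogue over $E$ has two $\sigma$-stable constituents. Comparing them gives an equation
$$\big(b(u(\delta,k+1))-U_{k+1}\big)\,U_{k-1}=(\beta-1)\,W.$$
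Here $U_j$ is the twisted character of $u(\delta,j)_E$, $W$ is that of the second stable constituent, and $\beta$ is an unknown root of unity recording the action of $\sigma$ on that constituent. For $k\geq2$, leading monomials show that $U_{k-1}$ does not divide $W$, so both sides vanish. For $k=1$, a Whittaker functional gives $\beta=1$. Leading monomials also show that the normalization is compatible with irreducible induction, which in [BH] requires the theory of standard intertwining operators.

Like [BH], we take for granted tempered base change (whose proof is global), the usual classifications, Whittaker functionals and the formula for induced characters. Our one further ingredient is the composition series \eqref{ends}, a classical statement about a single field with no Galois action. No result proved in [BH] is used.

Several ideas come from earlier work. Tadi\'c used the polynomial structure of the Grothendieck ring and the ends of complementary series to find the characters of Speh representations and their Jacquet--Langlands transfer (see [Ta3]). The induction on $k$ is modelled on Chenevier and Renard ([CR]). Badulescu subtracts two such identities and exploits a divisibility, in the untwisted setting, in the proof of Theorem 2 of [Ba2]. What we add is that this mechanism determines the action of $\sigma$. For Lemma \ref{whittaker} and for $p$-adic elliptic representations, where the arguments of [BH] are already local, we give shortened forms of those arguments.

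\section{Notation and basic facts (local)}

The letter $K$ stands for $F$ or $E$. Representations are complex, smooth and of finite length. For Archimedean $K$ they are admissible Fr\'echet representations of moderate growth, and functionals are continuous. We write $\nu=|\det|_K$ for the normalized absolute value, so that $\nu(g)=\nu(\cN g)$, and $\times$ for normalized parabolic induction. Let $R_K$ be the sum over $n\geq 0$ of the complexified Grothendieck groups of the $GL_n(K)$. It is a commutative ring under $\times$.

\subsection{Classifications}\label{classif}

Let $\cD_K$ be the set of classes of essentially square integrable representations of all the $GL_d(K)$, $d\geq1$. The {\bf exponent} of an essentially tempered $\tau$ is the real number $e(\tau)$ for which $\nu^{-e(\tau)}\tau$ is unitary.

The Langlands classification is a bijection $\pi\mapsto\mm(\pi)$ from irreducible representations to finite multisets in $\cD_K$. Multiplying together the elements of $\mm(\pi)$ of equal exponent gives irreducible essentially tempered representations $\tau_1,\dots,\tau_s$ with $e(\tau_1)>\dots>e(\tau_s)$. Then $\pi$ is the unique irreducible quotient of the {\bf standard representation} $S(\pi)=\tau_1\times\dots\times\tau_s$.

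Define the {\bf height} by $h(\delta)=d\,e(\delta)^2$ if $\delta\in\cD_K$ is a representation of $GL_d(K)$, and by $h(\pi)=\sum_{\delta\in\mm(\pi)}h(\delta)$ in general. Then, in $R_K$,
\begin{equation}\label{tri}
S(\pi)=\pi+(\text{irreducible representations of height}<h(\pi)).
\end{equation}
Indeed, $h(\pi)=\|\mu\|^2$, where $\mu\in\RR^n$ is the dominant vector of exponents of $\pi$. By [BW], IV.4.13 and XI.2.13, the vector $\mu'$ of any other constituent is strictly below $\mu$ in the dominance order. Hence $\|\mu\|^2-\|\mu'\|^2=\|\mu-\mu'\|^2+2\langle\mu-\mu',\mu'\rangle>0$.

Only finitely many irreducible representations have a given cuspidal support, or infinitesimal character. So \eqref{tri} can be inverted:
\begin{equation}\label{inv}
\pi=S(\pi)+(\text{a linear combination of $S(\pi')$ with }h(\pi')<h(\pi)).
\end{equation}
In particular $R_K$ is the polynomial ring on $\cD_K$, and $\mm(\pi_1\times\pi_2)=\mm(\pi_1)+\mm(\pi_2)$ whenever $\pi_1\times\pi_2$ is irreducible.

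\smallskip
{\it Unitary representations.} For $\tau$ tempered and $k\geq1$, let $u(\tau,k)$ be the irreducible quotient of $\nu^{\frac{k-1}2}\tau\times\nu^{\frac{k-3}2}\tau\times\dots\times\nu^{\frac{1-k}2}\tau$, and put $u(\tau,0)=1\in R_K$. Consider the representations
\begin{equation}\label{blocks}
u(\delta,k),\qquad \nu^{x}u(\delta,k)\times\nu^{-x}u(\delta,k)\qquad(\delta\text{ square integrable},\ k\geq1,\ 0<x<\tfrac12).
\end{equation}
All products of these are irreducible and unitary, and each irreducible unitary representation is such a product, uniquely up to order ([Ta1], [Ta4], which rest on [Be], [Bar]). The product is generic exactly when all the $k$ equal $1$. It follows from the irreducibility that $u(\tau\times\tau',k)=u(\tau,k)\times u(\tau',k)$.

\smallskip
{\it Elliptic representations.} An irreducible representation is {\bf elliptic} if its character is non-zero at some element with irreducible characteristic polynomial. Over $\RR$ this forces $n\leq2$, and the representation is essentially square integrable or finite dimensional.

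Let $K$ be $p$-adic. For $\rho$ cuspidal, let $Z(\rho,a)$ be the irreducible subrepresentation of $\nu^{\frac{a-1}2}\rho\times\dots\times\nu^{\frac{1-a}2}\rho$, with $Z(\rho,0)=1$. The $Z(\rho,a)$ with $a\geq1$ make up $\cD_K$. For an interval of integers $J=\{i,\dots,j\}$ put $\delta(\rho,J)=\nu^{\frac{i+j}2}Z(\rho,j-i+1)$. For a partition $\cP$ of $\{1,\dots,k\}$ into intervals, let $\xi(\rho,\cP)$ be the irreducible representation with multiset $\{\delta(\rho,J):J\in\cP\}$. Then
\begin{equation}\label{ell}
S(\xi(\rho,\cP))=\sum_{\cQ\geq\cP}\xi(\rho,\cQ),
\end{equation}
where $\cQ\geq\cP$ means that $\cP$ refines $\cQ$. The $\xi(\rho,\cP)$ are the irreducible representations having the cuspidal support of an element of $\cD_K$, and they are exactly the elliptic ones ([Ze]; [Ba1], 2.5). Finally, a product of irreducible representations whose cuspidal supports lie on pairwise distinct lines $\nu^{\ZZ}\rho$ is irreducible ([Ze], 8.5).

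\subsection{Ends of complementary series}

Put $\omega(z)=z/(z\bar z)^{1/2}$ for $z\in\CC^\times$. For a unitary character $\theta$ of $\CC^\times$, let $D(\theta)$ be the tempered representation of $GL_2(\RR)$ whose parameter is induced from $\theta$. If $\theta(z)=\chi(z\bar z)$, then $D(\theta)=\chi\times\chi\,{\rm sgn}$. The other $D(\theta)$ are the square integrable representations of $GL_2(\RR)$.

To a square integrable $\delta$ which is not a character of $\RR^\times$, attach the tempered representation
$$\delta^\sharp=\begin{cases}
Z(\rho,a+1)\times Z(\rho,a-1)&\text{if $K$ is $p$-adic and }\delta=Z(\rho,a),\\
\theta\omega\times\theta\omega^{-1}&\text{if $K=\CC$ and }\delta=\theta,\\
D(\theta\omega)\times D(\theta\omega^{-1})&\text{if $K=\RR$ and }\delta=D(\theta).
\end{cases}$$
Then for all $k\geq1$ one has, in $R_K$,
\begin{equation}\label{ends}
\nu^{1/2}u(\delta,k)\times\nu^{-1/2}u(\delta,k)=u(\delta,k+1)\times u(\delta,k-1)+u(\delta^\sharp,k).
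\end{equation}
For $p$-adic $K$ this is due to Tadi\'c ([Ta2]); a short combinatorial proof is in [Ba2], Theorem 2(f). For $\CC$ and $\RR$ see [BR], section 14, where it is derived from Zuckerman's character formula, cohomological induction and the Lewis Carroll identity.

\subsection{The normalized $\sigma$-intertwining operator}\label{nio}

Put $\Pi^\sigma(g)=\Pi(\sigma g)$. For irreducible $\Pi$, let $r(\Pi)$ be the least $r\geq1$ with $\Pi^{\sigma^r}\simeq\Pi$, and put
$$\Orb(\Pi)=\Pi\times\Pi^\sigma\times\dots\times\Pi^{\sigma^{r(\Pi)-1}}.$$
We call $\Pi$ {\bf $\sigma$-stable} if $r(\Pi)=1$. This means that $\mm(\Pi)$ is a sum of Galois orbits.

A {\bf $\sigma$-representation} is a representation of $GL_n(E)\rtimes\langle\sigma\rangle$. Equivalently it is a pair $(V,A)$, where $V$ is a representation of $GL_n(E)$ and $A:V\to V^\sigma$ is an isomorphism with $A^l=1$. The product of $(V_1,A_1)$ and $(V_2,A_2)$ is $V_1\times V_2$ with the operator
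$$(Af)(g)=(A_1\otimes A_2)f(\sigma^{-1}g).$$
This is induction from $P\rtimes\langle\sigma\rangle$, with $P$ the standard parabolic subgroup. So it is associative and exact in each factor.

Fix a non-trivial additive character $\psi$ of $F$. Whittaker functionals are taken with respect to the $\sigma$-invariant character $\Theta(y)=\psi(\tr_{E/F}\sum_iy_{i,i+1})$ of the upper unitriangular group. An irreducible essentially tempered $T$ has a single line of them. If $T$ is $\sigma$-stable, $I_T:T\to T^\sigma$ is the isomorphism which fixes them; it satisfies $I_T^l=1$.

For any $\sigma$-stable irreducible $\Pi$, the factors of $S(\Pi)=T_1\times\dots\times T_s$ are $\sigma$-stable. We regard $S(\Pi)$ as the product of the $\sigma$-representations $(T_i,I_{T_i})$. The operator induced on its unique irreducible quotient is the {\bf normalized operator} $I_\Pi$ ([AC], I.2). Unless another operator is named, $\Pi$ carries $I_\Pi$.

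We recall one fact about a product $V=T_1\times\dots\times T_s$ of irreducible essentially tempered representations with non-zero Whittaker functionals $\lambda_i$ ([Ro], [CS]; over $\CC$, [Ko] and [Wa], chapter 15).

\smallskip
{\bf (W)} {\it Counting multiplicities, $V$ has exactly one generic constituent. The Jacquet integral
$$\Lambda(f)=\int_{N}(\lambda_1\otimes\dots\otimes\lambda_s)\big(f(wy)\big)\,\Theta(y)^{-1}\,dy,$$
continued holomorphically in the exponents, is a non-zero Whittaker functional on $V$.}

\smallskip\noindent
Here $w$ is the permutation matrix reversing the order of the blocks, and $N$ is the unipotent radical of the standard parabolic subgroup with reversed blocks.

\subsection{The Shintani relation}

For $g\in GL_n(E)$, the element $g\,\sigma(g)\cdots\sigma^{l-1}(g)$ is conjugate to an element $\cN g$ of $GL_n(F)$, unique up to conjugacy. The {\bf twisted character} of a $\sigma$-representation $(V,A)$ is the distribution $\phi\mapsto\tr(V(\phi)A)$. It is given by a locally integrable function, which we regard as a function of those $g$ for which $\cN g$ is regular semisimple ([AC], I.2; [Bo]). We denote it by $[V]$. Thus $[\Pi]=\chi_{\Pi,\sigma}$ for $\sigma$-stable irreducible $\Pi$. These $[\Pi]$ are linearly independent, because the irreducible characters of $GL_n(E)\rtimes\langle\sigma\rangle$ are.

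Let $\cR$ be the direct sum over $n\geq0$ of the complex spans of the twisted characters. For a virtual representation $\pi$ of $GL_n(F)$, let $b(\pi)$ be the function $g\mapsto\chi_\pi(\cN g)$. Relation \eqref{shintani} reads
$$b(\pi)=[\pi_E].$$
The formula for induced characters ([Cl], Th\'eor\`eme 2; [Bo] for real groups) has the following standard consequence, used in [AC], I.6 and I.7.

\smallskip
{\bf (I)} {\it The rule $[V_1][V_2]=[V_1\times V_2]$ defines a bilinear product on $\cR$. If $\pi_1,\pi_2$ are representations with $b(\pi_i)=[V_i]$, then $b(\pi_1\times\pi_2)=[V_1][V_2]$.}

\smallskip\noindent
In (I), $V_1\times V_2$ carries the product operator, and nothing is asserted about its normalization.

\section{Results (local)}

Let $X(E/F)$ be the group of characters of $F^\times/N_{E/F}(E^\times)$. Our starting point is the tempered theory of [AC], I.6 and I.7. Parts of it are written there for prime $l$. For every $l$, the descriptions in (b) and (c) follow from the fact that base change corresponds to restriction of Langlands parameters ([He1]).

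\begin{thm}[Arthur--Clozel]\label{A}
{\rm(a)} For each irreducible essentially tempered $\tau$ over $F$ there is a unique $\sigma$-stable irreducible essentially tempered $\tau_E$ with $b(\tau)=[\tau_E]$. The map $\tau\mapsto\tau_E$ preserves exponents, twists by powers of $\nu$, and products of representations of equal exponent.

{\rm(b)} The $\delta_E$ with $\delta\in\cD_F$ are exactly the $\Orb(\delta')$ with $\delta'\in\cD_E$.

{\rm(c)} If $F=\RR$, then $D(\theta)_E=\theta\times\theta^\sigma$. If $F$ is $p$-adic, the $\rho_E$ with $\rho$ cuspidal are exactly the $\Orb(\rho')$ with $\rho'$ cuspidal. If $\rho_E=\Orb(\rho')$, then $Z(\rho,a)_E=\Orb(Z(\rho',a))$, and the cuspidal representations with base change $\rho_E$ are the twists of $\rho$ by $X(E/F)$, which number $l/r(\rho')$.
\end{thm}

For irreducible $\pi$ with $S(\pi)=\tau_1\times\dots\times\tau_s$, the base change is defined by $S(\pi_E)=\tau_{1,E}\times\dots\times\tau_{s,E}$. Hence $h(\pi_E)=h(\pi)$ and $u(\tau,k)_E=u(\tau_E,k)$. By (b), every $\sigma$-stable irreducible representation is a base change.

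The Theorem of the introduction consists of parts (a) of the next two statements.

\begin{thm}\label{B}
{\rm(a)} Every elliptic representation $\xi$ of $GL_n(F)$ has a Shintani lift.

{\rm(b)} For $p$-adic $F$, these lifts are exactly the $\Orb(\xi')$ with $\xi'$ elliptic. If $\xi_E=\Orb(\xi')$, the representations with Shintani lift $\xi_E$ are the twists of $\xi$ by $X(E/F)$, which number $l/r(\xi')$.
\end{thm}

\begin{thm}\label{C}
{\rm(a)} Every irreducible unitary representation $\pi$ of $GL_n(F)$ has a Shintani lift. If $\delta$ is square integrable and $\delta_E=\Orb(\delta')$, the lift of $u(\delta,k)$ is $\Orb(u(\delta',k))$.

{\rm(b)} These lifts are exactly the $\sigma$-stable irreducible unitary representations of $GL_n(E)$, and $\pi_E$ is generic if and only if $\pi$ is. For $p$-adic $F$, base change maps the spherical unitary representations of $GL_n(F)$ onto those of $GL_n(E)$.
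\end{thm}

\section{Notation and basic facts (global)}\label{global}

Let $\EE/\FF$ be a cyclic extension of number fields of degree $l$, with Galois group generated by $\sigma$. Define $r(\cdot)$ and $\Orb$ as before, and let $X(\EE/\FF)$ be the group of characters of $\ad_\FF^\times/\FF^\times N_{\EE/\FF}(\ad_\EE^\times)$. Cuspidal and discrete automorphic representations are taken unitary. An irreducible automorphic representation $\Pi$ of $GL_n(\ad_\EE)$ is a {\bf Shintani lift} of $\pi$ if $\Pi_w$ is a Shintani lift of $\pi_v$ for all places $w|v$. When $\EE_w=\FF_v$ this just means $\Pi_w\simeq\pi_v$.

By [MW], the discrete automorphic representations are parametrized bijectively by pairs $(\rho,k)$ with $\rho$ cuspidal and $k\geq1$. The representation $MW(\rho,k)$ attached to $(\rho,k)$ satisfies, at every place,
\begin{equation}\label{mw}
\mm(MW(\rho,k)_v)=\sum_{i=0}^{k-1}\nu^{\frac{k-1}2-i}\,\mm(\rho_v).
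\end{equation}

Cuspidal base change ([AC], III.4.2 and III.5.1; [He2] for arbitrary $l$) attaches to a cuspidal $\rho$ over $\FF$ a cuspidal $\rho'$ over $\EE$ such that $\Orb(\rho')_w$ is the base change of $\rho_v$ for all $w|v$. Every cuspidal $\rho'$ occurs, and $\rho$ has $l/r(\rho')$ distinct twists by $X(\EE/\FF)$.

\section{Results (global)}

\begin{thm}\label{D}
Every discrete automorphic representation $\pi$ of $GL_n(\ad_\FF)$ has a Shintani lift of the form $\Orb(\pi')$, with $\pi'$ discrete, and $\pi$ has $l/r(\pi')$ distinct twists by $X(\EE/\FF)$. Every discrete automorphic representation $\pi'$ over $\EE$ occurs in this way.
\end{thm}

\section{Proofs}\label{proofs}

The fields are local except in section \ref{residual}.

\subsection{The ring of twisted characters}

\begin{lemma}\label{clifford}
For a $\sigma$-representation $V$ one has $[V]=\sum c_\Pi[\Pi]$, where $\Pi$ runs over the $\sigma$-stable constituents of $V$. If $\Pi$ has multiplicity one and $(\Pi,I_\Pi)$ is a subquotient of the $\sigma$-representation $V$, then $c_\Pi=1$.
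\end{lemma}

\begin{proof}
Twisted characters add up along a composition series of $\sigma$-representations. Let $(Q,A)$ be one of its factors. By Clifford theory, $Q$ is a direct sum of Galois conjugates of an irreducible $\Pi$. If $\Pi$ is not $\sigma$-stable, $A$ permutes the isotypic components without fixing any, so $[Q]=0$. Otherwise $Q=\Pi\otimes\CC^m$ and $A=I_\Pi\otimes A'$. Since $A'$ has an eigenvector, $m=1$. So $A=\zeta I_\Pi$ for a scalar $\zeta$, and $[Q]=\zeta[\Pi]$. Both claims follow from the Jordan--H\"older theorem.
\end{proof}

For $\sigma$-stable irreducible $\Pi$, put $M(\Pi)=[S(\Pi)]$.

\begin{prop}\label{ring}
{\rm(a)} The map $b$ is a surjective ring morphism $R_F\to\cR$.

{\rm(b)} The ring $\cR$ is a commutative polynomial ring in the distinct elements $[\delta_E]$, $\delta\in\cD_F$. The map $\Pi\mapsto M(\Pi)$ is a bijection from $\sigma$-stable irreducible representations to monomials.

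{\rm(c)} Give the variable $[\delta_E]$ the weight $h(\delta_E)$, and let $\lt(y)$ be the part of highest weight of a non-zero $y\in\cR$. For irreducible $\pi$ and $\sigma$-stable irreducible $\Pi$,
$$\lt[\Pi]=M(\Pi),\qquad \lt b(\pi)=M(\pi_E).$$
\end{prop}

\begin{proof}
By \eqref{tri}, Lemma \ref{clifford} and the definition of $I_\Pi$, the difference $M(\Pi)-[\Pi]$ is a combination of $[\Pi']$ with $h(\Pi')<h(\Pi)$. The $[\Pi]$ form a basis of $\cR$. Inverting as in \eqref{inv}, we see that the $M(\Pi)$ form another, and that
\begin{equation}\label{invtw}
[\Pi]=M(\Pi)+(\text{a linear combination of $M(\Pi')$ with }h(\Pi')<h(\Pi)).
\end{equation}

Theorem \ref{A}(a) and (I) give $b(S(\pi))=M(\pi_E)$. So $b$ maps $R_F$ onto $\cR$, and it is multiplicative by (I). This proves (a).

It follows that $\cR$ is commutative and that $M(\pi_E)=\prod_{\delta\in\mm(\pi)}[\delta_E]$. By Theorem \ref{A}(b), the distinct $[\delta_E]$ correspond to the Galois orbits in $\cD_E$, while the $\sigma$-stable $\Pi$ correspond to the finite multisets of such orbits. So the basis $(M(\Pi))$ lists each monomial exactly once. This proves (b).

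The weight of $M(\Pi)$ is $h(\Pi)$. So (c) follows from \eqref{invtw}, and from applying $b$ to \eqref{inv}.
\end{proof}

In particular $\cR$ is a domain, and $\lt(yz)=\lt(y)\lt(z)$.

\subsection{Shintani lift for twists, products and finite dimensional representations}

Proposition \ref{ring} makes it unnecessary to check normalizations.

\begin{prop}\label{auto}
Let $\pi$ be irreducible. Suppose that $b(\pi)$ is the twisted character of some $(\Pi,A)$ with $\Pi$ irreducible under $GL_n(E)$. Then $\Pi\simeq\pi_E$ and $A=I_\Pi$, so $\pi$ has a Shintani lift.
\end{prop}

\begin{proof}
By Schur's lemma $A=\zeta I_\Pi$, so $b(\pi)=\zeta[\Pi]$. Taking $\lt$ gives $M(\pi_E)=\zeta M(\Pi)$. Hence $\Pi\simeq\pi_E$ and $\zeta=1$.
\end{proof}

\begin{cor}\label{prod}
{\rm(a)} If $\pi$ has a Shintani lift, so does $\nu^x\pi$ for $x\in\RR$.

{\rm(b)} Suppose that $\pi_1,\dots,\pi_t$ have Shintani lifts, and that $\pi_1\times\dots\times\pi_t$ and $\pi_{1,E}\times\dots\times\pi_{t,E}$ are irreducible. Then the second product is a Shintani lift of the first.

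{\rm(c)} Every irreducible finite dimensional representation of $GL_n(\RR)$ has a Shintani lift.
\end{cor}

\begin{proof}
In each case we exhibit a pair $(\Pi,A)$ as in Proposition \ref{auto}. For (a) take $(\nu^x\pi_E,I_{\pi_E})$. For (b) take the product of the $\sigma$-representations $\pi_{i,E}$ and use (I).

For (c), write the representation as $(\chi\circ\det)\otimes\eta$, with $\chi$ a character of $\RR^\times$ and $\eta$ irreducible algebraic. Take the irreducible representation $\Pi(g)=\chi(\det g\bar g)\,\eta(g)\otimes\eta(\bar g)$ of $GL_n(\CC)$, and let $A$ exchange the two tensor factors. Then $\tr(\Pi(g)A)=\chi(\det g\bar g)\tr\eta(g\bar g)$, as required.
\end{proof}

\subsection{The tempered constituent}

\begin{lemma}\label{whittaker}
Let $(V,A)$ be a product of $\sigma$-stable irreducible essentially tempered representations $T_i$ with their normalized operators. If $T$ is an essentially tempered constituent of $V$, then $T$ is $\sigma$-stable and $(T,I_T)$ is a subquotient of $(V,A)$.
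\end{lemma}

\begin{proof}
In the Jacquet integral, $w$, $\Theta$ and $dy$ are $\sigma$-invariant, and $\lambda_i\circ I_{T_i}=\lambda_i$. The substitution $y\mapsto\sigma y$ therefore gives $\Lambda\circ A=\Lambda$, first where the integral converges and then everywhere by continuation.

In a composition series of $(V,A)$, let $V_j$ be the first term on which $\Lambda$ is non-zero. Then $Q=V_j/V_{j-1}$ carries a non-zero $A$-invariant Whittaker functional. The irreducible summands of $Q$ under $GL_n(E)$ are Galois conjugate and one of them is generic, so all are. By (W), $Q\simeq T$. The operator on $Q$ fixes a non-zero Whittaker functional, so it is $I_T$.
\end{proof}

\subsection{Shintani lift for elliptic representations (Theorem B)}

For $F=\RR$, Theorem \ref{A} and Corollary \ref{prod}(c) cover all cases. Let $F$ be $p$-adic, let $\rho$ be cuspidal with $\rho_E=\Orb(\rho')$, and put $r=r(\rho')$. Write $\xi_\cP=\xi(\rho,\cP)$, and let $\Xi_\cP$ be its base change. By Theorem \ref{A}(c) and \eqref{ell}, we have in $R_E$
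$$S(\Xi_\cP)=\prod_{j=0}^{r-1}\ \sum_{\cQ_j\geq\cP}\xi(\rho',\cQ_j)^{\sigma^j}.$$
The conjugates of $\rho'$ have the same exponent, so they lie on distinct lines. Hence the terms of the expanded product are irreducible and pairwise distinct. Such a term is $\sigma$-stable exactly when all the $\cQ_j$ are equal to one $\cQ$, and it is then
\begin{equation}\label{elllift}
\Orb(\xi(\rho',\cQ))=\Xi_\cQ.
\end{equation}

Let $\cQ\geq\cP$ and $J\in\cQ$. The factors $\delta(\rho,J')_E$ of $S(\Xi_\cP)$ with $J'\subset J$ are adjacent. By the same expansion applied to $J$, their product has $\delta(\rho,J)_E$ as a constituent. By Lemma \ref{whittaker} and exactness of induction, $S(\Xi_\cQ)$ is a subquotient of $S(\Xi_\cP)$ as a $\sigma$-representation. Hence so is $(\Xi_\cQ,I_{\Xi_\cQ})$. Lemma \ref{clifford} now gives
$$\sum_{\cQ\geq\cP}[\Xi_\cQ]=[S(\Xi_\cP)]=b(S(\xi_\cP))=\sum_{\cQ\geq\cP}b(\xi_\cQ).$$
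Induction on the number of parts of $\cP$ yields $b(\xi_\cP)=[\Xi_\cP]$, which is (a).

The first claim of (b) follows from \eqref{elllift} and Theorem \ref{A}(c). For the second, suppose that $\pi$ has Shintani lift $\Xi_\cP$, so that $b(\pi)=b(\xi_\cP)$. Inverting \eqref{ell} shows that the linear part of the polynomial $\xi_\cP\in R_F$ is $\pm\delta(\rho,\{1,\dots,k\})$. As $b$ sends variables to variables, $\pi$ also has a non-zero linear part. So $\pi$ has the cuspidal support of an element of $\cD_F$, that is, $\pi=\xi(\rho_1,\cP_1)$. By \eqref{elllift}, such a representation lifts to $\Xi_\cP$ if and only if $\cP_1=\cP$ and $\rho_{1,E}=\rho_E$. Theorem \ref{A}(c) concludes.\qed

\subsection{Shintani lift for unitary representations (Theorem C)}

\begin{prop}\label{speh}
For every tempered $\tau$ and every $k\geq0$, one has $b(u(\tau,k))=[u(\tau_E,k)]$.
\end{prop}

\begin{proof}
The case $k=0$ is trivial and the case $k=1$ is Theorem \ref{A}. Assume the statement for all $\tau$, up to some $k\geq1$. Products of Speh representations are irreducible over both fields. So by Corollary \ref{prod}(b) it suffices to treat $u(\delta,k+1)$, with $\delta$ a square integrable representation of some $GL_d(F)$. If $\delta$ is a character of $\RR^\times$, then $u(\delta,k+1)=\delta\circ\det$ and Corollary \ref{prod}(c) applies. We exclude this case from now on.

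Write $\delta_E=\Orb(\delta')$ and $r=r(\delta')$. Theorem \ref{A} and the definition of $\sharp$ give $(\delta^\sharp)_E=\prod_{j=0}^{r-1}(\delta'^{\,\sharp})^{\sigma^j}$. Put
$$U_i=[u(\delta_E,i)],\qquad W=[u((\delta^\sharp)_E,k)],\qquad V=\nu^{1/2}u(\delta_E,k)\times\nu^{-1/2}u(\delta_E,k),$$
where $V$ carries the product of the normalized operators. We compute $[V]$ in two ways.

\smallskip
{\it Over $F$.} Apply $b$ to \eqref{ends}. The induction hypothesis and Corollary \ref{prod}(a) give
\begin{equation}\label{overF}
[V]=b(u(\delta,k+1))\,U_{k-1}+W.
\end{equation}

{\it Over $E$.} Put $B=u(\delta',k+1)\times u(\delta',k-1)$ and $C=u(\delta'^{\,\sharp},k)$. Both are $\sigma^r$-stable. By \eqref{ends} for $\delta'$, we have in $R_E$
$$V=\prod_{j\in\ZZ/r\ZZ}(B+C)^{\sigma^j}=\sum_{J\subset\ZZ/r\ZZ}\Pi_J,\qquad\text{where}\quad \Pi_J=\prod_{j\in J}B^{\sigma^j}\times\prod_{j\notin J}C^{\sigma^j}.$$
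Each $\Pi_J$ is a product of Speh representations, hence irreducible. The elements of exponent $k/2$ in $\mm(\Pi_J)$ are the $\nu^{k/2}\delta'^{\,\sigma^j}$ with $j\in J$, so the $\Pi_J$ are pairwise distinct. Since $\Pi_J^\sigma\simeq\Pi_{J+1}$, only two of them are $\sigma$-stable:
$$\Pi_{\ZZ/r\ZZ}=u(\delta_E,k+1)\times u(\delta_E,k-1)\qquad\text{and}\qquad\Pi_\emptyset=u((\delta^\sharp)_E,k).$$
By Schur's lemma the twisted character of the first is a multiple of $U_{k+1}U_{k-1}$. So Lemma \ref{clifford} gives scalars $\alpha,\beta$ with
\begin{equation}\label{overE}
[V]=\alpha\,U_{k+1}U_{k-1}+\beta\,W.
\end{equation}
By Proposition \ref{ring}(c), $\lt[V]$ and $\lt(U_{k+1}U_{k-1})$ are the same monomial. Its weight exceeds that of $\lt W$ by $dk/2$, because $(e+\frac12)^2+(e-\frac12)^2=2e^2+\frac12$. Hence $\alpha=1$.

\smallskip
{\it Comparison.} Subtracting \eqref{overE} from \eqref{overF}, we obtain
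\begin{equation}\label{key}
\big(b(u(\delta,k+1))-U_{k+1}\big)\,U_{k-1}=(\beta-1)\,W.
\end{equation}
We claim that $\beta=1$. If $k=1$, then $\Pi_\emptyset$ is a tempered constituent of $V=\nu^{1/2}\delta_E\times\nu^{-1/2}\delta_E$, and the claim follows from Lemmas \ref{whittaker} and \ref{clifford}.

Suppose $k\geq2$ and $\beta\neq1$. Then $U_{k-1}$ divides $W$, so the monomial $\lt U_{k-1}$ divides the monomial $\lt W$. But the first is a product of $k-1\geq1$ variables attached to representations with exponents in $\frac k2+\ZZ$, whereas the variables in the second are attached to representations with exponents in $\frac{k-1}2+\ZZ$. This contradiction proves the claim.

As $\cR$ is a domain, \eqref{key} now gives $b(u(\delta,k+1))=U_{k+1}$.
\end{proof}

Let $\pi$ be irreducible and unitary, and write it as a product of representations \eqref{blocks}. Each factor $u(\delta,k)$ or $\nu^{\pm x}u(\delta,k)$ has a Shintani lift, by Proposition \ref{speh} and Corollary \ref{prod}(a). Since $u(\delta_E,k)=\Orb(u(\delta',k))$, the product of these lifts is, up to order, a product of representations \eqref{blocks} over $E$. It is therefore irreducible and unitary, and Corollary \ref{prod}(b) proves Theorem \ref{C}(a).

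The same integers $k$ occur in $\pi$ and in $\pi_E$, which gives the claim on genericity. Let $\Pi$ be irreducible, unitary and $\sigma$-stable. Then $\sigma$ permutes its factors \eqref{blocks}. By Theorem \ref{A}(b), the product over each orbit is the lift of a representation \eqref{blocks} over $F$. So $\Pi$ is the lift of a unitary representation. Finally, a unitary representation is spherical exactly when all its $\delta$ are unramified characters $\nu^{it}$, $t\in\RR$, and $(\nu^{it})_E=\nu^{it}$. This proves Theorem \ref{C}(b).\qed

\subsection{Shintani lift for residual representations (Theorem D)}\label{residual}

Let $\rho$ and $\rho'$ be cuspidal representations related as in section \ref{global}. Either of them may be prescribed. Put $\pi=MW(\rho,k)$ and $\pi'=MW(\rho',k)$. The parametrization of [MW] is injective and commutes with twists and with $\sigma$. So $r(\pi')=r(\rho')$, and $\pi$ has as many twists as $\rho$.

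The representation $\Pi=\Orb(\pi')$ is irreducible, being unitarily induced at each place, and it is automorphic by [La]. For $w|v$, formula \eqref{mw} gives
$$\mm(\Pi_w)=\sum_{i=0}^{k-1}\nu^{\frac{k-1}2-i}\,\mm\big((\rho_v)_{\EE_w}\big)=\mm\big((\pi_v)_{\EE_w}\big).$$
Thus $\Pi_w$ is the base change of the unitary representation $\pi_v$. By Theorem \ref{C} it is a Shintani lift of $\pi_v$.\qed

\section{Bibliography}

{\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[AC] J. Arthur, L. Clozel, {\it Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, Princeton, 1989.

[Ba1] A. I. Badulescu, Jacquet-Langlands et unitarisabilit\'e, J. Inst. Math. Jussieu 6 (2007), 349--379.

[Ba2] A. I. Badulescu, On $p$-adic Speh representations, Bull. Soc. Math. France 142 (2014), 255--267; numbering as in arXiv:1110.5080.

[Bar] E. M. Baruch, A proof of Kirillov's conjecture, Ann. of Math. 158 (2003), 207--252.

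[Be] J. Bernstein, $P$-invariant distributions on $GL(N)$ and the classification of unitary representations of $GL(N)$ (non-Archimedean case), in Lecture Notes in Math. 1041, Springer, 1984.

[BH] A. I. Badulescu, G. Henniart, Shintani relation for base change: unitary and elliptic representations, in Contemp. Math. 664, Amer. Math. Soc., 2016; arXiv:1605.06948.

[Bo] A. Bouaziz, Sur les caract\`eres des groupes de Lie r\'eductifs non connexes, J. Funct. Anal. 70 (1987), 1--79.

[BR] A. I. Badulescu, D. Renard, Unitary dual of $GL(n)$ at archimedean places and global Jacquet-Langlands correspondence, Compositio Math. 146 (2010), 1115--1164; numbering as in arXiv:0905.4143.

[BW] A. Borel, N. Wallach, {\it Continuous cohomology, discrete subgroups, and representations of reductive groups}, Ann. of Math. Studies 94, Princeton, 1980.

[Cl] L. Clozel, Th\'eor\`eme d'Atiyah-Bott pour les vari\'et\'es $p$-adiques et caract\`eres des groupes r\'eductifs, M\'em. Soc. Math. France 15 (1984), 39--64.

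[CR] G. Chenevier, D. Renard, Characters of Speh representations and Lewis Caroll identity, Represent. Theory 12 (2008), 447--452.

[CS] W. Casselman, J. Shalika, The unramified principal series of $p$-adic groups II: the Whittaker function, Compositio Math. 41 (1980), 207--231.

[FL] M. Fatou, B. Lemaire, Induction automorphe: repr\'esentations unitaires et spectre r\'esiduel, arXiv:2505.02775.

[He1] G. Henniart, Sur la conjecture de Langlands locale pour $GL_n$, J. Th\'eor. Nombres Bordeaux 13 (2001), 167--187.

[He2] G. Henniart, Induction automorphe globale pour les corps de nombres, Bull. Soc. Math. France 140 (2012), 1--17.

[Ko] B. Kostant, On Whittaker vectors and representation theory, Invent. Math. 48 (1978), 101--184.

[La] R. P. Langlands, On the notion of an automorphic representation, in Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979.

[MW] C. M{\oe}glin, J.-L. Waldspurger, Le spectre r\'esiduel de $GL(n)$, Ann. Sci. \'Ec. Norm. Sup. 22 (1989), 605--674.

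[Ro] F. Rodier, Whittaker models for admissible representations of reductive $p$-adic split groups, in Proc. Sympos. Pure Math. 26, Amer. Math. Soc., 1973, 425--430.

[Ta1] M. Tadi\'c, Classification of unitary representations in irreducible representations of general linear group (non-Archimedean case), Ann. Sci. \'Ec. Norm. Sup. 19 (1986), 335--382.

[Ta2] M. Tadi\'c, Topology of unitary dual of non-Archimedean $GL(n)$, Duke Math. J. 55 (1987), 385--422.

[Ta3] M. Tadi\'c, Representation theory of $GL(n)$ over a $p$-adic division algebra and unitarity in the Jacquet-Langlands correspondence, Pacific J. Math. 223 (2006), 167--200.

[Ta4] M. Tadi\'c, $GL(n,\CC)^\wedge$ and $GL(n,\RR)^\wedge$, in Contemp. Math. 489, Amer. Math. Soc., 2009, 285--313.

[Wa] N. Wallach, {\it Real reductive groups II}, Academic Press, 1992.

[Ze] A. Zelevinsky, Induced representations of reductive $p$-adic groups II, Ann. Sci. \'Ec. Norm. Sup. 13 (1980), 165--210.

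}

\end{document}
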